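# One ear and two trees: a short proof that shortest paths have the overlap-gap property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Schramm proved that near-shortest $s$–$t$ paths in correlated sparse random graphs have the overlap-gap property. We give a short, self-contained proof that needs no enumeration of intersecting paths and no second moment. It uses a union bound over a path with one ear attached, and a greedy construction of two trees. It also improves the failure probability from $O(\log\log n/\log n)$ to a negative power of $n$, and locates the edge of the gap exactly.

## 1. The theorem

Fix $B>1$ and let $q=B\log n/n$, with natural logarithms. Let $G\sim\mathbb G(n,q)$. Obtain $G'$ from $G$ by resampling each edge or non-edge independently with probability $1-\rho$, where $\rho\in[0,1]$ may depend on $n$. Thus $\rho=1$ gives a single graph, and $\rho=0$ gives two independent graphs.

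Fix distinct vertices $s,t$. Paths are simple and are identified with their edge sets. Let $\mathrm{OPT}(G)$ be the distance from $s$ to $t$. Let $\mathcal P_\varepsilon(G)$ be the set of $s$–$t$ paths in $G$ with at most $(1+\varepsilon)\mathrm{OPT}(G)$ edges. The *overlap* of two paths is
$$\operatorname{ov}(p,p')=\frac{|p\cap p'|}{\sqrt{|p|\,|p'|}}.$$

### Previous work

The main theorem of Li and Schramm is the following.

> **Theorem** ([LS, Theorem 2.2]). There is a constant $C$ such that for every sufficiently small $\varepsilon>0$, the following hold with probability $1-O(\log\log n/\log n)$. Every pair in $\mathcal P_\varepsilon(G)\times\mathcal P_\varepsilon(G')$ has overlap in $[0,C\varepsilon)\cup\{1\}$. If $\rho<(\log n)^{-2\varepsilon}$, every pair has overlap in $[0,C\varepsilon)$. Some pair has overlap less than $C\varepsilon$.

Their proof has four steps.

1. Count pairs of paths with a given number of common edges, according to the number, sizes, positions and orientations of the components of their intersection.
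2. Use this count in a second-moment calculation, to estimate $\mathrm{OPT}$ and the number of short paths.
3. Use it again in a first-moment calculation for the correlated graphs, summed over the two lengths and the size of the intersection.
4. Apply step 2 to two halves of the vertex set, to find a pair with small overlap.

I know of no other proof. Koehler and Shin [KS] quote the theorem, derive a free-energy barrier from its ideas, and show that shortest-path *trees* have no ensemble overlap gap. Yu and Zadik [YZ] adapt the second-moment calculation to a planted model.

### What is new

We prove the following stronger statement by a simpler argument.

**Theorem 1.** Fix $B>1$, $0<\varepsilon<1/3$ and $\frac{2\varepsilon}{1+\varepsilon}<\theta\le1$. Put
$$c=\min\Big\{\frac{\varepsilon}{1+\varepsilon},\ \theta(1+\varepsilon)-2\varepsilon\Big\}>0 .$$
With probability at least $1-n^{-c+o(1)}$, uniformly in $\rho$, the following hold.

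- **(i)** Any two distinct paths in $\mathcal P_\varepsilon(G)\cup\mathcal P_\varepsilon(G')$ have overlap less than $\theta$.
- **(ii)** If $\rho\le(\log n)^{-2\varepsilon}$, then $\mathcal P_\varepsilon(G)\cap\mathcal P_\varepsilon(G')=\varnothing$.
- **(iii)** Some $p\in\mathcal P_\varepsilon(G)$ and $p'\in\mathcal P_\varepsilon(G')$ have overlap less than $\theta$.

Taking $\theta=2\varepsilon$ gives the full Li–Schramm theorem, with $C=2$ and failure probability at most $n^{-2\varepsilon^2+o(1)}$. Taking $\theta=3\varepsilon$ gives failure probability at most $n^{-\varepsilon/(1+\varepsilon)+o(1)}$.

There are two simplifications.

- We never describe how two paths intersect. We keep the first path and a single detour of the second, and look for this subgraph in the one random graph $G\cup G'$. This replaces the pair counting in steps 1 and 3.
- One greedy construction both bounds $\mathrm{OPT}$ and produces two different short paths. The gap itself then supplies a pair with small overlap. This replaces steps 2 and 4.

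The ingredients are elementary and have precedents. Li and Schramm explain informally that overlapping paths force an unlikely short cycle near $s$ or $t$. Lemma 2(b) turns that intuition directly into a union bound. Growing neighbourhoods of two vertices until they meet is the classical way to bound distances in random graphs; see [Bo, CL, RW] for much sharper results. We need only a crude version, which we prove.

Section 2 is the whole proof and uses no cited result. Section 3 is a supplement showing that the bounds are sharp.

## 2. The proof

Throughout, $n$ is large and $L=\log n/\log\log n$, so that $(\log n)^L=n$. Hence, for constants $\alpha,\beta>0$,
$$D=(\log n)^{\alpha+o(1)},\quad x=(\beta+o(1))L\qquad\Longrightarrow\qquad D^x=n^{\alpha\beta+o(1)}.\tag{1}$$

### One ear

**Lemma 2.** Let $H\sim\mathbb G(n,r)$, let $D\ge\max\{1,nr\}$, and let $x\ge1$ be real.

- **(a)** The probability that $H$ has an $s$–$t$ path $p$ with $|p|\le x$ is at most $xD^x/n$.
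- **(b)** The probability that $H$ has distinct $s$–$t$ paths $p,p'$ with $|p\cup p'|\le x$ is at most $x^4D^x/n^2$.

*Proof.* Two given vertices of $K_n$ are joined by at most $n^{i-1}$ paths with $i$ edges. So the probability in (a) is at most $\sum_{1\le i\le x}n^{i-1}r^i\le xD^x/n$.

For (b), the path $p'$ has an edge outside $p$, because $p$ contains no other $s$–$t$ path. Extend this edge along $p'$ just far enough that both ends are vertices of $p$. This is possible because $s$ and $t$ lie on $p$. The result is an *ear* of $p$: a path that joins two distinct vertices of $p$ and shares no edge or other vertex with $p$.

Say $p$ has $i$ edges and the ear has $j$, so that $i+j\le x$. There are at most $n^{i-1}$ choices for $p$, at most $\binom{i+1}2\le x^2$ for the ends of the ear, and at most $n^{j-1}$ for the ear. All $i+j$ edges are present with probability $r^{i+j}$. So each of the at most $x^2$ pairs $(i,j)$ contributes at most
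$$x^2n^{i+j-2}r^{i+j}\le x^2D^x/n^2.\qquad\blacksquare$$

### Two trees

**Lemma 3.** There is a deterministic integer $\ell=(1+o(1))L$ such that, with probability at least $1-n^{-1/4+o(1)}$, the graph $G$ has two distinct $s$–$t$ paths with $\ell$ edges.

*Proof.* Let $b=\lceil L\rceil$, let $h$ be the least integer with $b^h\ge\sqrt n$, and put $\ell=2h+1$. Since $\log b\sim\log\log n$, we have $\ell\sim L$.

If $X\sim\mathrm{Bin}(N,q)$ with $N\ge n-n^{2/3}$, then Markov's inequality gives
$$\Pr[X<b]\le4^b\,\mathbb E\,4^{-X}=4^b(1-\tfrac34q)^N\le n^{-3B/4+o(1)}\le n^{-3/4}.\tag{2}$$

We greedily build two vertex-disjoint complete $b$-ary trees of depth $h$ in $G$, rooted at $s$ and $t$. Together they will have at most $4b^h\le4b\sqrt n\le n^{2/3}$ vertices. Start with the two roots. At each step, *process* a tree vertex $v$ of depth less than $h$ that has no children yet. That is, reveal which vertices outside the current trees are adjacent to $v$, and make the first $b$ of them its children. The construction fails if there are fewer than $b$.

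Every revealed pair contains a processed vertex, so each step examines only new pairs. Given the past, the number of neighbours found is therefore binomial as in (2), and the step fails with probability at most $n^{-3/4}$.

Vertices of depth $h$ are never processed. So when the trees are complete, the $b^{2h}\ge n$ pairs joining a leaf of one tree to a leaf of the other are still unrevealed. By (2), at least $b\ge2$ of them are edges, except with probability at most $n^{-3/4}$. Each such edge completes a different $s$–$t$ path with $2h+1$ edges. The total failure probability is at most $(4b\sqrt n+1)\,n^{-3/4}=n^{-1/4+o(1)}$. $\blacksquare$

### Proof of Theorem 1

Let $m=(1+\varepsilon)\ell$. The graphs $G'$, $G\cup G'$ and $G\cap G'$ are Erdős–Rényi graphs. Their edge probabilities are $q$, at most $2q$, and at most $q(\rho+q)$, respectively. We exclude four bad events, using (1) to evaluate the bounds of Lemma 2.

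- **$E_1$: $G$ or $G'$ has fewer than two $s$–$t$ paths with $\ell$ edges.** By Lemma 3, this has probability at most $n^{-1/4+o(1)}$.

- **$E_2$: $G\cup G'$ has distinct $s$–$t$ paths with $|p\cup p'|\le(2-\theta)m$.** By Lemma 2(b) with $D=2B\log n$, this has probability at most $n^{(2-\theta)(1+\varepsilon)-2+o(1)}$.

- **$E_3$: $\rho\le(\log n)^{-2\varepsilon}$, and $G\cap G'$ has an $s$–$t$ path with at most $m$ edges.** By Lemma 2(a) with $D=2B(\log n)^{1-2\varepsilon}$, this has probability at most $n^{(1-2\varepsilon)(1+\varepsilon)-1+o(1)}\le n^{-\varepsilon}$.

- **$E_4$: $\mathrm{OPT}(G)\le\ell/(1+\varepsilon)$.** By Lemma 2(a) with $D=B\log n$, this has probability at most $n^{-\varepsilon/(1+\varepsilon)+o(1)}$.

Since $\varepsilon/(1+\varepsilon)<1/4$, the four bounds sum to $n^{-c+o(1)}$, uniformly in $\rho$. Suppose that none of the events occurs. As $E_1$ fails, every path in $\mathcal P_\varepsilon(G)\cup\mathcal P_\varepsilon(G')$ has at most $m$ edges.

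**(i)** Suppose two distinct such paths have overlap at least $\theta$, and name them so that $|p|\ge|p'|$. Then $|p\cap p'|\ge\theta|p'|$, so
$$|p\cup p'|\le|p|+(1-\theta)|p'|\le(2-\theta)m.$$
This would imply $E_2$.

**(ii)** A path in both sets lies in $G\cap G'$ and has at most $m$ edges. For $\rho\le(\log n)^{-2\varepsilon}$, this would imply $E_3$.

**(iii)** As $E_1$ and $E_4$ fail, $\mathcal P_\varepsilon(G)$ contains two distinct paths with $\ell$ edges, and $G'$ has a shortest $s$–$t$ path $p'$. One of the two paths differs from $p'$. By (i), its overlap with $p'$ is less than $\theta$. $\blacksquare$

**Remark.** The calculations in [LS] use the deterministic cutoff $(1+\varepsilon)\log n/\log(nq)$ in place of $(1+\varepsilon)\mathrm{OPT}$. Theorem 1 also holds with that definition of $\mathcal P_\varepsilon$. Take $m$ to be this cutoff. Then $m=(1+\varepsilon+o(1))L\ge\ell$, and the same proof applies without $E_4$.

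## 3. Sharpness

This section is not needed for Theorem 1. It shows that, when $\rho=1$, neither the threshold $2\varepsilon/(1+\varepsilon)$ nor the exponent $\varepsilon/(1+\varepsilon)$ can be improved.

**Proposition 4.** Fix $B>1$ and $0<\varepsilon<1/3$.

- **(a)** The largest overlap of two distinct paths in $\mathcal P_\varepsilon(G)$ (taken to be $0$ if there is no such pair) converges in probability to $2\varepsilon/(1+\varepsilon)$.
- **(b)** $\Pr\big[\,|\mathcal P_\varepsilon(G)|=1\,\big]=n^{-\varepsilon/(1+\varepsilon)+o(1)}$.

*Proof.* Both upper bounds follow from Theorem 1 with $\rho=1$. For (a), use (i) with $\theta$ arbitrarily close to $2\varepsilon/(1+\varepsilon)$. For (b), use (iii) with $\theta=3\varepsilon$. We prove the lower bounds.

**(a)** Fix constants $0<\eta<\varepsilon$ and $\eta<\kappa<2\eta$. Put $g=\lfloor(1+\eta)L/2\rfloor$ and $k=\lfloor\kappa L\rfloor$. Since $\eta<1/3$, we have $k\le g$.

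Grow the two trees of Lemma 3 to depth $g$. They have $n^{(1+\eta)/2+o(1)}\le n^{2/3}$ vertices, so by (2) the construction succeeds with probability $1-o(1)$.

The tree rooted at $s$ has $b^k=n^{\kappa+o(1)}$ vertices $v$ of depth $k$. For each, let $X_v$ count the edges between the leaves below $v$ and the leaves of the other tree. Given the construction, the $X_v$ are independent binomials. Each has $b^{2g-k}\to\infty$ trials and mean $\mu=n^{\eta-\kappa+o(1)}\to0$, so $\Pr[X_v=2]\sim\mu^2/2$. Since
$$b^k\mu^2=n^{2\eta-\kappa+o(1)}\to\infty,$$
with probability $1-o(1)$ some $X_v$ equals $2$.

This gives two distinct $s$–$t$ paths with $2g+1$ edges that share their first $k$ edges. Their overlap is at least $\kappa/(1+\eta)-o(1)$. Since $\eta<\varepsilon$, Lemma 2(a) shows that $\mathrm{OPT}(G)>(2g+1)/(1+\varepsilon)$ with probability $1-o(1)$. Then both paths lie in $\mathcal P_\varepsilon(G)$. Finally, $\kappa/(1+\eta)$ can be chosen arbitrarily close to $2\varepsilon/(1+\varepsilon)$.

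**(b)** Fix $0<\alpha<1/(1+\varepsilon)$. Put $i=\lfloor\alpha L\rfloor$ and $x=(1+\varepsilon)i$. Fix an $s$–$t$ path $p$ of $K_n$ with $i$ edges, and condition on $p\subseteq G$.

If $\mathcal P_\varepsilon(G)\ne\{p\}$, then $G$ has another $s$–$t$ path with at most $x$ edges. So $p$ has an ear with at most $x$ edges. By the count in Lemma 2, this has conditional probability at most
$$x^3(nq)^x/n=n^{\alpha(1+\varepsilon)-1+o(1)}=o(1).$$
Thus $\Pr[\mathcal P_\varepsilon(G)=\{p\}]=(1-o(1))q^i$. These events are disjoint for the $(1-o(1))n^{i-1}$ choices of $p$, so
$$\Pr\big[\,|\mathcal P_\varepsilon(G)|=1\,\big]\ge(1-o(1))\,n^{i-1}q^i=n^{\alpha-1+o(1)}.$$
Let $\alpha$ increase to $1/(1+\varepsilon)$. $\blacksquare$

Li and Schramm list an inverse-polylogarithmic failure probability among the features that might distinguish shortest path from hard problems with an overlap gap. Theorem 1 shows that the failure probability is in fact polynomially small. By Proposition 4(b) it is not superpolynomially small. This is consistent with the tentative proposal of Huang and Sellke [HS] that an overlap gap indicates hardness when it holds with probability $1-n^{-\omega(1)}$.

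## References

[Bo] B. Bollobás, The diameter of random graphs, *Trans. Amer. Math. Soc.* 267 (1981), 41–52.

[CL] F. Chung and L. Lu, The diameter of sparse random graphs, *Adv. in Appl. Math.* 26 (2001), 257–279.

[HS] B. Huang and M. Sellke, Strong low degree hardness for stable local optima in spin glasses, arXiv:2501.06427.

[KS] F. Koehler and J. Shin, Overlap analysis of the shortest path problem: local search, landscapes, and Franz–Parisi potential, *COLT 2026*, PMLR 336, 4050–4228; arXiv:2511.18666.

[LS] S. Li and T. Schramm, Some easy optimization problems have the overlap-gap property, *COLT 2025*, PMLR 291, 3582–3622; arXiv:2411.01836. Theorem numbers refer to the arXiv version.

[RW] O. Riordan and N. Wormald, The diameter of sparse random graphs, *Combin. Probab. Comput.* 19 (2010), 835–926.

[YZ] X. Yu and I. Zadik, Stable algorithms lower bounds for estimation, arXiv:2603.22192.
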